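\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\fa{{\mathfrak a}}
\def\fg{{\mathfrak g}}
\def\fk{{\mathfrak k}}
\def\fn{{\mathfrak n}}
\def\fq{{\mathfrak q}}
\def\fu{{\mathfrak u}}
\def\gl{\lambda}
\def\cA{{\mathcal A}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\cT{{\mathcal T}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\Exp{\operatorname{Exp}}
\def\PW{{\rm PW}}

\begin{document}
\title[The $K$-finite Paley-Wiener theorem]{A direct proof of the $K$-finite Paley-Wiener theorem on compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
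\'Olafsson and Schlichtkrull characterized the Fourier coefficients of the $K$-finite smooth functions supported in a small ball of a compact symmetric space $U/K$. They used Kostant's theory of the spherical principal series to reduce to their earlier theorem on $K$-invariant functions.

We give a proof which uses neither of these results. It rests on one product formula, obtained by diagonalizing a triangular matrix, which turns multiplication by a matrix coefficient into a difference operator in the spectral parameter.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Let $X=U/K$ be a Riemannian symmetric space of compact type, for instance a sphere. Following Sherman \cite{Sh}, one attaches to a function $f$ on $X$ its Fourier coefficients $\tilde f(\mu)\in L^2(K/M)$, indexed by the highest weights $\mu$ of the spherical representations of $U$. \'Olafsson and Schlichtkrull \cite{OS2} proved that, for small $r$, the $K$-finite smooth functions supported in the ball of radius $r$ correspond exactly to the $K$-finite entire functions of $\mu$ which have exponential type $r$ and obey a Weyl group symmetry. This is Theorem \ref{t:main} below. Its model on the non-compact side is due to Helgason \cite{He}.

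The proof in \cite{OS2}, the only one we know of, has two layers. The first is the $K$-invariant case \cite{OS1}, which depends on Opdam's estimates for hypergeometric functions, on Gonzalez's theorem for class functions on $U$, and on theorems of Rais and Cowling about entire functions (see also \cite{OS3}). The second is a reduction to that case, parallel to Torasso's \cite{To}. It depends on Kostant's description \cite{Ko} of the $K$-types of the spherical principal series by harmonic polynomials, and on the location of the singularities of the associated matrices.

We use none of these results. From the theory of spherical functions we need only the Harish-Chandra isomorphism, the Cartan-Helgason theorem and the formula for the $c$-function, all recalled below. Our method is to multiply by matrix coefficients. On $S^2$, multiplication by $\cos\theta$ acts on the Legendre polynomials by
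$$\cos\theta\,P_l=\tfrac{l+1}{2l+1}P_{l+1}+\tfrac{l}{2l+1}P_{l-1}.$$
Far from the real $l$-axis both coefficients are close to $\frac12$, their value for the circle. A spectral radius argument therefore reduces the support problem for $K$-invariant functions to the Euclidean one. A vector valued form of the recurrence, Lemma \ref{l:product}, then yields an explicit preimage for each $K$-finite Paley-Wiener function.

Several of the ideas are borrowed. The scalar recurrence (\ref{e:rec}) is Vretare's \cite{V1,V2}. Splitting a tensor product with a finite dimensional representation by means of the Casimir operator is the basic device of the translation principle \cite{Zu}. Spectral radii are used to locate supports in real Paley-Wiener theory, see \cite{AdJ}. The sources of the auxiliary lemmas are named where they occur.

\section{Basic notation}\label{s:notation}
\noindent
Let $U$ be a connected compact semisimple Lie group with a nontrivial involution $\theta$, and let $K$ be a group between $U^\theta$ and its identity component $K_0$. Put $X=U/K$, with base point $x_0$. Invariant measures on compact spaces have mass $1$. Write $\fu=\fk\oplus\fq$ for the eigenspace decomposition, and fix a maximal abelian subspace $\fa\subset\fq$. We have the restricted roots $\Sigma\subset i\fa^*$ with multiplicities $m_\alpha$, a positive system $\Sigma^+$, the Weyl group $W$, the element $\rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha$, and $M=Z_K(\fa)$. One has $K=K_0M$, so $K/M=K_0/(K_0\cap M)$, and $K$-finiteness is the same as $K_0$-finiteness. The letters $k,k'$ always denote elements of $K_0$.

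The Killing form on $\fu_\C$ and its dual on $\fa_\C^*$ are denoted $(\cdot,\cdot)$. They are complex bilinear, and positive on $i\fu$ and $i\fa^*$. The associated norms are denoted $|\cdot|$, and $B_r=\{\Exp Y\mid Y\in\fq,\ |Y|\le r\}\subset X$. For $\gl=\xi+\eta$ with $\xi\in\fa^*$ and $\eta\in i\fa^*$ we write $\Re\gl=\xi$. Let $\cT$ be the set of those $\gl$ for which $\eta$ is dominant, that is,
$$\cT=\{\gl\in\fa^*_\C\mid \Re\big((\gl,\alpha)\big)\ge0\ \text{ for all }\alpha\in\Sigma^+\}.$$
Every $W$-orbit meets $\cT$.

Let $G=K_0AN\subset U_\C$ be the connected group with Lie algebra $\fg=\fk+i\fq$, where $A=\exp i\fa$, and write $g\in\kappa(g)\exp(H(g))N$. The Poisson kernel and the spherical functions of $G/K_0$ are
$$P_\gl(x,k)=e^{-(\gl+\rho)(H(x^{-1}k))},\qquad \varphi_\gl(x)=\int_{K_0}P_\gl(x,k)\,dk .$$
We use two classical facts, see \cite{GGA}, Ch.~II, \S5 and Ch.~IV, \S\S2, 4, 6.

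\smallskip
(A) The algebra $\D$ of invariant differential operators on $G/K_0$ is isomorphic to the algebra of $W$-invariant polynomials on $\fa_\C^*$, by a map $D\mapsto\gamma(D,\cdot)$ such that $DP_\gl(\cdot,k)=\gamma(D,\gl)P_\gl(\cdot,k)$. If $DF=\gamma(D,\gl)F$ for all $D\in\D$, then $\int F(kx)\,dk=\varphi_\gl(x)F(x_0)$. In particular $\varphi_{w\gl}=\varphi_\gl$. If $L$ is the Laplace-Beltrami operator, then $\Delta=L+(\rho,\rho)$ has $\gamma(\Delta,\gl)=(\gl,\gl)$.

\smallskip
(B) For strictly dominant $\gl\in i\fa^*$ and $Z\in i\fa$, the limit of $e^{t(\rho-\gl)(Z)}\varphi_\gl(\exp(tZ)x_0)$ as $t\to\infty$ is
$$c(\gl)=c_0\prod_\alpha\frac{2^{-\gl_\alpha}\,\Gamma(\gl_\alpha)}{\Gamma\big(\frac12(\gl_\alpha+\frac12m_\alpha+1)\big)\,\Gamma\big(\frac12(\gl_\alpha+\frac12m_\alpha+m_{2\alpha})\big)} .$$
Here $\alpha$ runs through the indivisible positive roots, $\gl_\alpha=(\gl,\alpha)/(\alpha,\alpha)$, and $c_0>0$.

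\smallskip
Since $\fu_\C=\fk_\C\oplus\fa_\C\oplus\fn_\C$, the inverse function theorem extends the Iwasawa decomposition holomorphically to a neighborhood of the identity in $U_\C$. For $x=\Exp Y$ we have $H(x^{-1}k)=H(\exp(-\Ad(k^{-1})Y))$. Thus $P_\gl(\Exp Y,k)$ extends holomorphically in $Y$ to a ball in $\fq_\C$, independent of $\gl$ and $k$. This ball is a common complexification of $G/K_0$ and $X$ near $x_0$. Fix $R>0$ such that it contains $\{Y\in\fq\mid |Y|\le R\}$, and such that $\Exp$ embeds this set in $X$. Then $P_\gl$ and $\varphi_\gl$ are defined on $B_R$, and {\it the identities we prove for them on $G/K_0$ hold on $B_R$ by analytic continuation}. On $X$, the operator $\Delta$ becomes $(\rho,\rho)$ minus the Laplace-Beltrami operator, so it is symmetric. We shall decrease $R$ twice, in Lemmas \ref{l:carlson} and \ref{l:kernel}.

\section{Fourier analysis}
\noindent
The irreducible unitary representations $(\pi_\mu,V_\mu)$ of $U$ with a $K$-fixed unit vector $e_\mu$ are labeled by their highest restricted weights $\mu\in\Lambda^+\subset i\fa^*$. They extend holomorphically to $U_\C$. We recall the following from the Cartan-Helgason theorem (\cite{GGA}, Ch.~V, \S4; for disconnected $K$ see \cite{OS3}, \S2). The numbers $\mu_\alpha$, $\alpha\in\Sigma^+$, are non-negative integers. The set $\Lambda^+$ is closed under addition and generates the dominant chamber as a convex cone. The $K_0$-fixed vectors in $V_\mu$ form the line $\C e_\mu$. The highest weight space is spanned by an $M$-fixed vector $v_\mu$ with $\langle v_\mu,e_\mu\rangle=1$. By the Iwasawa decomposition, $\pi_\mu(K_0)v_\mu$ spans $V_\mu$.

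Let $\cH=L^2(K/M)$. The Fourier coefficients of a function $f$ on $X$ are the elements of $\cH$ given by
$$\tilde f(\mu,k)=\int_Xf(x)\,\langle\pi_\mu(k)v_\mu,\pi_\mu(x)e_\mu\rangle\,dx,\qquad\mu\in\Lambda^+.$$
They determine $f$, by the Peter-Weyl theorem and the spanning property just stated. The Iwasawa decomposition also gives
\begin{equation}\label{e:kernel}
\langle\pi_\mu(x^{-1}k)v_\mu,e_\mu\rangle=P_{-\mu-\rho}(x,k).
\end{equation}
Hence, if $f$ is supported in $B_R$, the entire $\cH$-valued function
$$\hat f(\gl,k)=\int_Xf(x)P_\gl(x,k)\,dx,\qquad\gl\in\fa_\C^*,$$
satisfies $\hat f(-\mu-\rho)=\tilde f(\mu)$. Up to this change of variable, $\hat f$ is the holomorphic extension of $\tilde f$ considered in \cite{OS2}. Put $\psi_\mu(x)=\langle\pi_\mu(x)e_\mu,e_\mu\rangle$. Integrating (\ref{e:kernel}) over $K_0$ shows that $\overline{\psi_\mu}=\varphi_{-\mu-\rho}$ on $B_R$.

Let $\cH_\mu\subset\cH$ be the space of functions $k\mapsto\ell(\pi_\mu(k)v_\mu)$, where $\ell\in V_\mu^*$. The function determines $\ell$.

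\begin{lemma}\label{l:exhaust}
Every finite dimensional $K$-invariant subspace of $\cH$ lies in $\cH_\mu$ for some $\mu\in2\Lambda^+$.
\end{lemma}

\begin{proof}
Fix a regular $\mu\in2\Lambda^+$, and let $H_\mu\in i\fa$ be dual to it. By irreducibility and (\ref{e:kernel}), $\cH_\mu$ is spanned by the real functions $P_{-\mu-\rho}(x,\cdot)$, $x\in G/K_0$. It contains $1$. Differentiation at $x_0$ shows that it contains the functions $k\mapsto(\Ad(k)H_\mu,Y)$, $Y\in i\fq$, which separate the points of $K/M$. Moreover $\cH_{m\mu}\cH_{n\mu}\subset\cH_{(m+n)\mu}$, because $v_{m\mu}\otimes v_{n\mu}$ generates a copy of $V_{(m+n)\mu}$. By the Stone-Weierstrass theorem, the increasing union of the $\cH_{n\mu}$ is dense in $\cH$. Being $K$-invariant, it contains each of the finite dimensional isotypical components.
\end{proof}

\section{The principal series and a product formula}
\noindent
The spherical principal series of $G$ acts on $C^\infty(K/M)$ by $[\sigma_\gl(g)\psi](k)=P_\gl(gx_0,k)\psi(\kappa(g^{-1}k))$. Let $\cA(w,\gl)$ be the standard operator intertwining $\sigma_\gl$ with $\sigma_{w\gl}$, normalized by $\cA(w,\gl)1=1$. It is meromorphic in $\gl$. Since $P_\gl(gx_0,\cdot)=\sigma_\gl(g)1$, we have
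\begin{equation}\label{e:A}
\cA(w,\gl)P_\gl(x,\cdot)=P_{w\gl}(x,\cdot).
\end{equation}
Identities which involve meromorphic functions of $\gl$ are understood to hold for generic $\gl$.

Fix $\mu\in\Lambda^+$ and abbreviate $\pi_\mu,V_\mu,e_\mu,v_\mu$ to $\pi,V,e,v$. Let $V=\bigoplus_{\nu\in S}V^\nu$ be the orthogonal decomposition in $\fa$-weight spaces, and write $e=\sum e^\nu$ accordingly. The set $S\subset i\fa^*$ is $W$-invariant, and $\mu-\nu$ is a sum of positive roots for $\nu\in S$.

\begin{lemma}\label{l:product}
There are rational functions $y_\nu\colon\fa_\C^*\to V$, $\nu\in S$, such that
\begin{equation}\label{e:product}
\int_{K_0}P_\gl(k'x,k)\,\pi(k'x)e\,dk'=\sum_{\nu\in S}\varphi_{\gl+\nu}(x)\,\pi(k)y_\nu(\gl).
\end{equation}
They have the following properties.
\begin{itemize}
\item[(i)] $\cA(w,\gl)[\pi(\cdot)y_\nu(\gl)]=\pi(\cdot)y_{w\nu}(w\gl)$ for $w\in W$.
\item[(ii)] If $\xi\in\fa^*$ and $(\xi,\nu-\nu')\ne0$ for all $\nu\ne\nu'$ in $S$, then $y_\nu(t\xi+\eta)\to e^\nu$ as $t\to\infty$, uniformly in $\eta\in i\fa^*$.
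\item[(iii)] If $\mu\in2\Lambda^+$, then $y_\mu=\beta v$, where $\beta=b_1/b_2$ is a quotient of polynomials and $b_1$ has no zero in $\cT$.
\end{itemize}
\end{lemma}

\begin{proof}
For $u\in V$ define $F_u\colon G/K_0\to V$ by $F_u(nax_0)=a^{\gl+\rho}\pi(na)u$. In particular $F_e(x)=P_\gl(x,1)\pi(x)e$. The $F_u$ are exactly the functions which satisfy $F(nax)=a^{\gl+\rho}\pi(na)F(x)$ for all $n,a,x$, and this condition is preserved by $\D$. Thus $DF_u=F_{D_\gl u}$, for commuting operators $D_\gl$ on $V$.

Order $S$ linearly, so that adding a positive root increases a weight, and let $V^{>\nu}$ be the sum of the weight spaces above $\nu$. If $u\in V^\nu$, then $F_u-P_{\gl+\nu}(\cdot,1)u$ takes values in $V^{>\nu}$. Hence $D_\gl$ is triangular:
\begin{equation}\label{e:triangular}
D_\gl u\in\gamma(D,\gl+\nu)u+V^{>\nu},\qquad u\in V^\nu.
\end{equation}
In particular $\Delta_\gl=\Delta^0_\gl+Q$, where $\Delta^0_\gl$ is the scalar $(\gl+\nu,\gl+\nu)$ on $V^\nu$ and $Q$ is strictly triangular. The operator $Q$ does not depend on $\gl$. Indeed, $F_u=P_\gl(\cdot,1)G_u$ with $G_u(nax_0)=\pi(na)u$, and the gradient of $P_\gl(\cdot,1)$ at $x_0$ is the element $H_{\gl+\rho}\in\fa_\C$ dual to $\gl+\rho$. So the Leibniz rule gives
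$$\Delta_\gl u=(\gl,\gl)u+2\pi(H_{\gl+\rho})u+(LG_u)(x_0),$$
in which the first two terms are diagonal.

For generic $\gl$ the eigenvalues $(\gl+\nu,\gl+\nu)$ are distinct. The corresponding spectral projections $E_\nu(\gl)$ of $\Delta_\gl$ are rational in $\gl$. The image of $E_\nu(\gl)$ is a complement to $V^{>\nu}$ in $V^\nu\oplus V^{>\nu}$, and it is stable under each $D_\gl$. By (\ref{e:triangular}), $D_\gl$ acts on it as the scalar $\gamma(D,\gl+\nu)$. Put $y_\nu(\gl)=E_\nu(\gl)e$. Then $F_e=\sum F_{y_\nu(\gl)}$ is a sum of joint eigenfunctions, and the mean value property in (A) gives (\ref{e:product}) for $k=1$. The substitution $k'\mapsto kk'$ gives it for all $k$.

(i) For generic $\gl$ the functions $\varphi_{\gl+\nu}$ are linearly independent. Hence each $\pi(\cdot)y_\nu(\gl)$ is a function on $K/M$. Apply $\cA(w,\gl)$ to (\ref{e:product}) in the variable $k$, use (\ref{e:A}) and $\varphi_{w\gl+w\nu}=\varphi_{\gl+\nu}$, and compare coefficients.

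(ii) For $\gl=t\xi+\eta$, the imaginary parts of the eigenvalues differ by at least $2\delta t$, where $\delta>0$ depends only on $\xi$ and $S$. On the circle of radius $\delta t$ around an eigenvalue we have $\|(z-\Delta_\gl^0)^{-1}\|\le(\delta t)^{-1}$, and hence $(z-\Delta_\gl)^{-1}-(z-\Delta^0_\gl)^{-1}=O(t^{-2})$. Integration over the circle shows that $E_\nu(\gl)$ differs by $O(t^{-1})$ from the orthogonal projection onto $V^\nu$, uniformly in $\eta$.

(iii) The image of $E_\mu(\gl)$ is $\C v$, so $y_\mu=\beta v$ with $\beta=\langle y_\mu,e\rangle$. For every $\mu\in\Lambda^+$, the inner product of (\ref{e:product}) with $e$ reads
\begin{equation}\label{e:rec}
\psi_\mu\,\varphi_\gl=\sum_{\nu\in S}\langle y_\nu(\gl),e\rangle\,\varphi_{\gl+\nu}.
\end{equation}
Take $\gl\in i\fa^*$ generic and far inside the dominant chamber, and $Z$ as in (B). Evaluate (\ref{e:rec}) at $\exp(tZ)x_0$, where $\psi_\mu=\sum\|e^\nu\|^2e^{t\nu(Z)}$. Multiply by $e^{t(\rho-\gl-\mu)(Z)}$ and let $t\to\infty$. The result is
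$$\|e^\mu\|^2c(\gl)=\beta(\gl)\,c(\gl+\mu),$$
and $e^\mu\neq0$ since $\langle v,e\rangle=1$. When all $\mu_\alpha$ are even, the relation $\Gamma(z+1)=z\Gamma(z)$ turns $c(\gl)/c(\gl+\mu)$ into a quotient of polynomials, whose numerator is a product of factors $\gl_\alpha+s$ with $s>0$. These do not vanish on $\cT$.
\end{proof}

\section{The $K$-finite Paley-Wiener space}
\noindent
We say that an entire function $h$ on $\fa_\C^*$, scalar or vector valued, has {\it type $r$} if for every $n$ there is a constant $C_n$ such that
\begin{equation}\label{e:type}
\|h(\gl)\|\le C_n(1+|\gl|)^{-n}e^{r|\Re\gl|}
\end{equation}
for all $\gl$. This property is preserved by translations, by $W$, and by multiplication with polynomials.

\begin{defi}
$\PW_{K,r}(\fa)$ is the space of entire functions $\Phi\colon\fa_\C^*\to\cH$ such that
\begin{itemize}
\item[(a)] the values of $\Phi$ lie in a finite dimensional $K$-invariant subspace;
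\item[(b)] $\Phi$ has type $r$;
\item[(c)] $\Phi(w\gl)=\cA(w,\gl)\Phi(\gl)$ for all $w\in W$.
\end{itemize}
\end{defi}

After the substitution $\gl=-\mu-\rho$, this is Definition 5.1 of \cite{OS2}.

Suppose that $\Phi$ is entire and satisfies (a) and (c). By Lemma \ref{l:exhaust} we can choose $\mu\in2\Lambda^+$ and write
\begin{equation}\label{e:ell}
\Phi(\gl,k)=\ell(\gl)\big(\pi(k)v\big)
\end{equation}
with an entire function $\ell\colon\fa^*_\C\to V^*$, whose norm is comparable to that of $\Phi$. By parts (i) and (iii) of Lemma \ref{l:product}, condition (c) then takes the explicit form
\begin{equation}\label{e:sym}
\beta(\gl)\,\Phi(w\gl,k)=\ell(\gl)\big(\pi(k)y_{w\mu}(w\gl)\big).
\end{equation}

We also need two standard lemmas. The first is the division lemma of Ehrenpreis and Malgrange. The second is used in the same way in \cite{OS1}.

\begin{lemma}\label{l:division}
For each polynomial $q\ne0$ there is a constant $C$ such that $\|h(\gl)\|\le C\max_{|\zeta|\le1}\|(qh)(\gl+\zeta)\|$ for all entire $h$ and all $\gl$. In particular, if $qh$ has type $r$, so has $h$.
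\end{lemma}

\begin{proof}
Choose a unit vector $\zeta$ at which the leading homogeneous part of $q$ has a value $a\ne0$. Then $q(\gl+z\zeta)=a\prod(z-z_j)$. Apply the maximum principle on $|z|\le1$ to $h(\gl+z\zeta)\prod(1-\bar z_jz)$.
\end{proof}

\begin{lemma}\label{l:carlson}
If $R$ is small enough and $r<R$, a function of type $r$ which vanishes on $-\Lambda^+-\rho$ is zero.
\end{lemma}

\begin{proof}
Choose a basis $\mu_1,\dots,\mu_l\in\Lambda^+$ for $i\fa^*$, and assume $R|\mu_j|\le\pi$ for all $j$. By Carlson's theorem, an entire function on $\C$ of exponential type less than $\pi$ which vanishes at $0,1,2,\dots$ is zero. Apply this to $h(-\rho-\sum z_j\mu_j)$, in one variable after the other.
\end{proof}

\section{The transform maps into the Paley-Wiener space}
\noindent
Let $C^\infty_{K,r}(X)$ be the space of $K$-finite smooth functions on $X$ supported in $B_r$.

\begin{thm}\label{t:into}
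If $r<R$ and $f\in C^\infty_{K,r}(X)$, then $\hat f\in\PW_{K,r}(\fa)$.
\end{thm}

We first bound the Poisson kernel on one chamber. For the first inequality below compare Clerc \cite{Cl}. The second is a weak form of the complex convexity theorem of Gindikin and Kr\"otz \cite{GK}, and the critical point argument is theirs.

\begin{lemma}\label{l:kernel}
Let $R$ be small enough and $Y\in\fq$, $|Y|\le R$. Write $H(\exp Y)=H_1+H_2$ with $H_1\in\fa$ and $H_2\in i\fa$. Then $\eta(H_2)\le0$ for dominant $\eta\in i\fa^*$, and $|H_1|\le|Y|$.
\end{lemma}

\begin{proof}
Let $\exp Y=\kappa an$ be the complex Iwasawa decomposition, with $a=\exp H$ and $H=H_1+H_2$. Since $\theta(\exp Y)^{-1}=\exp Y$,
\begin{equation}\label{e:square}
\exp2Y=\theta(n)^{-1}\exp(2H)\,n.
\end{equation}
Hence $\langle\pi_\mu(\exp2Y)v_\mu,v_\mu\rangle=e^{2\mu(H)}\|v_\mu\|^2$ for $\mu\in\Lambda^+$. Unitarity gives $\mu(H_2)\le0$, and the first inequality follows.

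For the second it suffices to show that $\Im(Z,H)\le|Z||Y|$ for each regular $Z\in i\fa$. We may assume that $\Im(Z,H)$ attains at $Y$ its maximum over the orbit $\Ad(K_0)Y$. For $T\in\fk$ and small $s$,
$$H\big(\exp(\Ad(\exp(-sT))Y)\big)=H\big(\exp Y\exp sT\big)=H+H\big(\exp(s\Ad(an)T)\big).$$
As $Z$ is orthogonal to $\fk_\C+\fn_\C$, the vanishing of the derivative at $s=0$ means that
$$0=\Im(Z,\Ad(an)T)=\Im(\Ad(n^{-1})Z,T),\qquad T\in\fk.$$
Let a bar denote conjugation with respect to $\fg$ and $G$. The imaginary part of $\Ad(n^{-1})Z$ lies in $\fn$ and is orthogonal to $\fk$, so it is zero. Thus $\Ad(n^{-1})Z=\Ad(\bar n^{-1})Z$, and $n=\bar n$ because $Z$ is regular. Conjugation of (\ref{e:square}) now gives $\exp(-2Y)=\theta(n)^{-1}\exp(2\bar H)n$, and therefore
$$\exp4Y=n^{-1}\exp(2H-2\bar H)\,n=n^{-1}\exp(4H_1)\,n.$$
For small $R$ the eigenvalues of $\ad Y$ and $\ad H_1$ have modulus less than $\pi/4$, so they coincide. Hence $|H_1|=|Y|$ at the maximum, and $\Im(Z,H)=\Im(Z,H_1)\le|Z||Y|$.
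\end{proof}

\begin{proof}[Proof of Theorem \ref{t:into}]
Property (a) holds because $f\mapsto\hat f(\gl)$ commutes with $K_0$. Property (c) follows by integrating (\ref{e:A}) against $f$.

Lemma \ref{l:kernel} shows that
$$|P_\gl(x,k)|\le Ce^{r|\Re\gl|},\qquad x\in B_r,\ \gl\in-\cT.$$
For $Z\in\fa$, the function $P_\gl(\cdot,k)$ is an eigenfunction, with eigenvalue $(\gl+\rho)(Z)$, of the vector field on $X$ generated by $\Ad(k)Z$. This vector field preserves $dx$. Repeated integration by parts therefore proves (\ref{e:type}) for $\hat f$ on $-\cT$.

By (\ref{e:sym}), $\hat f(w\gl)$ is obtained from $\hat f(\gl)$ by a linear map which is rational in $\gl$. Clearing denominators, we find a polynomial $q\neq0$ such that $q\hat f$ satisfies (\ref{e:type}) on each of the sets $-w\cT$. These cover $\fa_\C^*$, and Lemma \ref{l:division} gives (b).
\end{proof}

\section{The transform maps onto the Paley-Wiener space}

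\begin{thm}\label{t:onto}
If $r<R$ and $\Phi\in\PW_{K,r}(\fa)$, then $\Phi=\hat f$ for some $f\in C^\infty_{K,r}(X)$.
\end{thm}

We begin with scalar functions. For a $W$-invariant function $h$ of type $r$ put
$$f_h=\sum_{\mu\in\Lambda^+}d(\mu)\,h(-\mu-\rho)\,\psi_\mu,\qquad d(\mu)=\dim V_\mu.$$
The coefficients decrease rapidly, so $f_h$ is smooth and $K$-invariant. By the Schur orthogonality relations, $\int f_h\overline{\psi_\mu}\,dx=h(-\mu-\rho)$.

\begin{prop}\label{p:invariant}
The function $f_h$ is supported in $B_r$. If $r<R$, then $\int_X f_h\,\varphi_\gl\,dx=h(\gl)$ for all $\gl$.
\end{prop}

\begin{proof}
The span $\cP$ of the $\psi_\mu$ is the algebra of $K$-invariant $U$-finite functions. It is closed under conjugation and dense in $C(X)^K$. Fix $p\in\cP$ with $p\ge0$. By (\ref{e:rec}) there is a finite expansion $p\,\varphi_\gl=\sum_\nu p_\nu(\gl)\varphi_{\gl+\nu}$ with rational coefficients. Define
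$$(Th)(\gl)=\sum_\nu p_\nu(\gl)\,h(\gl+\nu).$$

We claim that $Th$ is $W$-invariant of type $r$, and that $f_{Th}=pf_h$. Let $h_n$ be the $n$-th Taylor polynomial of $h$ at $0$, and choose $D_n\in\D$ with $\gamma(D_n,\cdot)=h_n$. Then
$$(Th_n)(\gl)=D_n(p\,\varphi_\gl)(x_0),$$
which is entire and $W$-invariant. Let $q$ be a common denominator of the $p_\nu$. Then $qTh_n\to qTh$ locally uniformly, and $qTh$ has type $r$. By Lemma \ref{l:division}, $Th_n$ converges locally uniformly to $Th$, which is thus entire, $W$-invariant and of type $r$. Next, $\int f_hg\,dx=\lim(D_ng)(x_0)$ for all $g\in\cP$, because for $g=\overline{\psi_\mu}$ both sides equal $h(-\mu-\rho)$. With $g=p\,\overline{\psi_\mu}$ we get $\int pf_h\overline{\psi_\mu}\,dx=(Th)(-\mu-\rho)$. This proves the claim.

We now estimate $T$. Write $p(\Exp Y)=\sum p_\nu^\infty e^{\nu(Y)}$ for $Y\in\fa$. By Lemma \ref{l:product}(ii), for a suitable $\xi\in\fa^*$ we have $p_\nu\to p_\nu^\infty$ uniformly on $t\xi+i\fa^*$ as $t\to\infty$. Given $\epsilon>0$, fix $t$ such that $\sum_\nu\sup|p_\nu-p_\nu^\infty|\le\epsilon$ on this subspace. Let $\|h\|_t$ be the $L^2$-norm of $h$ over it. The shifts by $\nu\in i\fa^*$ preserve this norm. By the Euclidean Paley-Wiener and Plancherel theorems,
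$$h(\gl)=\int_{Y\in\fa,\ |Y|\le r}\check h(Y)e^{\gl(Y)}\,dY,\qquad\|h\|_t=\|\check h\,e^{t\xi}\|_{L^2(\fa)},$$
with suitably normalized measures. The operator $h\mapsto\sum p_\nu^\infty h(\cdot+\nu)$ multiplies $\check h$ by $p\circ\Exp$. Hence, with $m=\max_{B_r}p$,
$$\|Th\|_t\le(m+\epsilon)\|h\|_t,\qquad\sup_{i\fa^*}|h|\le C\|h\|_t$$
for all $W$-invariant $h$ of type $r$, the latter by the Cauchy-Schwarz inequality. It follows that for all $n$
$$\int_Xp^n|f_h|^2\,dx=\sum_{\mu\in\Lambda^+} d(\mu)\,(T^nh)(-\mu-\rho)\,\overline{h(-\mu-\rho)}\le C'(m+\epsilon)^n.$$
Letting $n\to\infty$ and then $\epsilon\to0$, we see that $p\le m$ on the support of $f_h$. If $x\notin B_r$, then by density there is $g\in\cP$ with $|g(x)|>\max_{B_r}|g|$. Taking $p=|g|^2$ shows that $x$ is not in the support.

Finally, let $r<R$. The function $\hat f_h(\gl)=\int f_h\varphi_\gl\,dx$ has type $r$ by Theorem \ref{t:into}, and it agrees with $h$ on $-\Lambda^+-\rho$. By Lemma \ref{l:carlson} it equals $h$.
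\end{proof}

\begin{proof}[Proof of Theorem \ref{t:onto}]
Choose $\mu\in2\Lambda^+$ and $\ell$ as in (\ref{e:ell}). Then $\ell$ has type $r$.

If $h\colon\fa_\C^*\to V^*$ is $W$-invariant of type $r$, we can form $f_h\colon X\to V^*$ componentwise. By Proposition \ref{p:invariant}, the function $g_h(x)=f_h(x)(\pi(x)e)$ belongs to $C^\infty_{K,r}(X)$. As $f_h$ is $K$-invariant, we may average over $K_0$ in the integral which defines $\hat g_h$. Then (\ref{e:product}) and the proposition give
\begin{equation}\label{e:gh}
\hat g_h(\gl,k)=\sum_{\nu\in S}h(\gl+\nu)\big(\pi(k)y_\nu(\gl)\big).
\end{equation}
We shall use the operator $\Delta$, which multiplies Fourier transforms by $(\gl,\gl)$, to remove the unwanted terms from this sum. Put
$$\chi(t,\gl)=\prod_{\nu\in S\setminus\{\mu\}}\big[(\gl+\mu-\nu,\gl+\mu-\nu)-t\big],\qquad\chi_0(\gl)=\chi\big((\gl,\gl),\gl\big).$$
Let $b$ be a polynomial, to be chosen below. Define finitely many $W$-invariant functions $h_j$ of type $r$ by
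\begin{equation}\label{e:hj}
\sum_jt^jh_j(\zeta)=\sum_{w\in W}\chi(t,w\zeta-\mu)\,(b\ell)(w\zeta-\mu),
\end{equation}
and let
$$f=\sum_j\Delta^jg_{h_j}\in C^\infty_{K,r}(X).$$
Substitute $t=(\gl,\gl)$ and $\zeta=\gl+\nu$ in (\ref{e:hj}). If $w\nu\ne\mu$, the factor of $\chi$ with index $w\nu$ is $(w\gl,w\gl)-(\gl,\gl)=0$. If $w\nu=\mu$, the term with index $w$ is $(\chi_0b\ell)(w\gl)$. Therefore (\ref{e:gh}) gives
$$\hat f(\gl,k)=\sum_{w\in W}(\chi_0b)(w\gl)\;\ell(w\gl)\big(\pi(k)y_{w^{-1}\mu}(\gl)\big)=\Phi(\gl,k)\sum_{w\in W}(\chi_0b\beta)(w\gl).$$
The last step is (\ref{e:sym}), with $w^{-1}$ and $w\gl$ in place of $w$ and $\gl$.

It remains to choose $b$ so that the last sum is $1$. Each factor $2(\gl,\mu-\nu)+|\mu-\nu|^2$ of $\chi_0$ has positive real part on $\cT$. With $\beta=b_1/b_2$ as in Lemma \ref{l:product}(iii), the polynomial $q=\chi_0b_1$ thus has no zero in $\cT$. Since every $W$-orbit meets $\cT$, the polynomials $q(w\gl)$, $w\in W$, have no common zero. By the Nullstellensatz, $\sum_wa_w(\gl)q(w\gl)=1$ for some polynomials $a_w$. Averaging this identity over $W$ gives
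$$\sum_{w\in W}(aq)(w\gl)=1,\qquad\text{where }\ a(\gl)=\frac1{|W|}\sum_{w\in W}a_w(w^{-1}\gl).$$
With $b=ab_2$ we obtain $\hat f=\Phi$.
\end{proof}

The Fourier coefficients determine the function, so Theorems \ref{t:into} and \ref{t:onto} prove the main result of \cite{OS2}.

\begin{thm}[\'Olafsson and Schlichtkrull]\label{t:main}
For some $R>0$ and all $0<r<R$, the map $f\mapsto\hat f$ is a bijection from $C^\infty_{K,r}(X)$ onto $\PW_{K,r}(\fa)$.
\end{thm}

\section{Final remarks}
\noindent
The proof of Theorem \ref{t:into} gives the estimate (\ref{e:type}) on $-\cT$ for every smooth $f$ supported in $B_r$. There, $K$-finiteness is needed only to reach the other chambers. It is asked at the end of \cite{OS2} whether the estimate holds on all of $\fa_\C^*$ without this hypothesis. The following example shows that it does not.

On $S^2$, with $x_0$ the north pole and $\mu=l\alpha$, the extended transform is
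$$\tilde f(l,\phi)=\int_{S^2}f(x)\,\big(x_3+i(x_1\cos\phi+x_2\sin\phi)\big)^l\,dx,\qquad l\in\C.$$
Suppose that (\ref{e:type}) held for all smooth $f$ supported in $B_r$. Applying it to $f$ and to its derivative along $K$, we would find that $\tilde f(l,0)$ is bounded for real $l$. Now $x\mapsto z=x_3+ix_1$ maps the hemisphere $x_2>0$ diffeomorphically onto the open unit disc. Choose $f$ supported near an interior point of $B_r$ in this hemisphere, such that $f\,dx$ is carried to a probability density which is radial about the image $z_0$ of that point. The mean value property gives $\tilde f(l,0)=z_0^l$. Since $|z_0|<1$, this is unbounded as $l\to-\infty$.

\begin{thebibliography}{99}
\bibitem{AdJ} N. B. Andersen and M. de Jeu, {\it Real Paley-Wiener theorems and local spectral radius formulas}, Trans. Amer. Math. Soc. 362 (2010), 3613--3640.
\bibitem{Cl} J.-L. Clerc, {\it Fonctions sph\'eriques des espaces sym\'etriques compacts}, Trans. Amer. Math. Soc. 306 (1988), 421--431.
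\bibitem{GK} S. Gindikin and B. Kr\"otz, {\it Invariant Stein domains in Stein symmetric spaces and a non-linear complex convexity theorem}, Int. Math. Res. Not. 2002, 959--971.
\bibitem{He} S. Helgason, {\it The surjectivity of invariant differential operators on symmetric spaces I}, Ann. of Math. 98 (1973), 451--479.
\bibitem{GGA} S. Helgason, {\it Groups and Geometric Analysis}, Academic Press, 1984.
\bibitem{Ko} B. Kostant, {\it On the existence and irreducibility of certain series of representations}, Bull. Amer. Math. Soc. 75 (1969), 627--642.
\bibitem{OS1} G. \'Olafsson and H. Schlichtkrull, {\it A local Paley-Wiener theorem for compact symmetric spaces}, Adv. Math. 218 (2008), 202--215.
\bibitem{OS2} G. \'Olafsson and H. Schlichtkrull, {\it Fourier series on compact symmetric spaces: $K$-finite functions of small support}, arXiv:0804.3759.
\bibitem{OS3} G. \'Olafsson and H. Schlichtkrull, {\it Fourier transforms of spherical distributions on compact symmetric spaces}, Math. Scand. 109 (2011), 93--113; arXiv:0810.0062.
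\bibitem{Sh} T. O. Sherman, {\it Fourier analysis on compact symmetric space}, Bull. Amer. Math. Soc. 83 (1977), 378--380.
\bibitem{To} P. Torasso, {\it Le th\'eor\`eme de Paley-Wiener pour l'espace des fonctions ind\'efiniment diff\'erentiables et \`a support compact sur un espace sym\'etrique de type non compact}, J. Funct. Anal. 26 (1977), 201--213.
\bibitem{V1} L. Vretare, {\it Elementary spherical functions on symmetric spaces}, Math. Scand. 39 (1976), 343--358.
\bibitem{V2} L. Vretare, {\it On a recurrence formula for elementary spherical functions on symmetric spaces and its applications to multipliers for the spherical Fourier transform}, Math. Scand. 41 (1977), 99--112.
\bibitem{Zu} G. Zuckerman, {\it Tensor products of finite and infinite dimensional representations of semisimple Lie groups}, Ann. of Math. 106 (1977), 295--308.
\end{thebibliography}
\end{document}
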